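\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Isotropic Random Walks of Infinite Range on Affine Buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parkinson's local limit theorem for isotropic random walks on affine buildings needs no moment condition, but its endpoint is fixed. Trojan allowed the endpoint to move, for walks of finite range. We prove a local limit theorem for every isotropic walk of infinite range, uniformly over endpoints at distance $O(k)$ after $k$ steps, including those on or near the walls of the Weyl chamber. This range cannot be enlarged in general. For step distributions with a doubling profile the theorem holds uniformly on the whole building. For polynomial tails with finite variance it gives an explicit formula on the whole building, with $2^n$ regimes in rank $n$.
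\end{abstract}

\maketitle

\section*{Introduction}

Let $\mathscr X$ be a thick, locally finite, regular affine building of irreducible type and rank $n$. An isotropic random walk on its good vertices has a transition operator
\[
A=\sum_{\la\in P^+}a_\la A_\la,\qquad a_\la\ge0,\quad \sum a_\la=1,
\]
where $A_\la$ averages over the sphere $V_\la(x)$ of vectorial radius $\la$. We always assume $a_0\ne1$. Let $P_\la$ be the Macdonald spherical function, let $\ka=\sum a_\la P_\la$, and let $\ell$ be the number of indivisible positive roots. Parkinson \cite[Theorem 2.16]{P3} proved that, for fixed $y\in V_\la(x)$ and subject to a congruence condition on $k$,
\begin{equation}\label{park}
p^{(k)}(x,y)=KP_\la(0)\,\ka(0)^k\,k^{-\ell-n/2}\big(1+O(k^{-1/2})\big).
\end{equation}
This extended work of Sawyer \cite{Sa} on trees and of Cartwright and Woess \cite{CW} in type $\tilde A_n$. No condition on the $a_\la$ is needed. However, the walk escapes at least linearly, so one would like to let $y$ move with $k$. Our aim is to do so, still with no condition on the $a_\la$.

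The result is easiest to see on the tree of degree $q+1$. Here $\ka(s)=\sum_{l\in\mathbb Z}f(l)e^{ls}$ for an even function $f\ge0$. Write $f_k$ for the $k$th convolution power of $f$ on $\mathbb Z$. If the walk has infinite range, then uniformly for $l=d(x,y)\le Ck$ of the permitted parity,
\[
p^{(k)}(x,y)\sim\frac{l+\frac{q+1}{q-1}}{l+1}\cdot\frac{q^{-l/2}}{1-q^{-1}e^{-2s}}\,\big(f_k(l)-f_k(l+2)\big),
\]
where $s$ maximises $ls-k\log\ka(s)$.

On a general building $f_k$ lives on the coweight lattice, and the difference above becomes a finite alternating sum $m_k(\la)$ of values of $f_k$. Our main result, Theorem~\ref{main}, is that
\begin{equation}\label{intro}
p^{(k)}(x,y)\sim\frac{K_0\,P_\la(0)}{\bb(s)\,\varpi(\la+\sigma)}\,m_k(\la)
\end{equation}
uniformly for $|\la|\le Ck$, for every walk of infinite range. The constant $K_0$ and the functions $\bb$ and $\varpi$ are explicit (see Section~\ref{s1}). The theorem also contains an explicit ratio limit theorem in the same range. It is natural to ask whether (\ref{intro}) holds for all $\la$. We show that it does if $a_\la\asymp\phi(|\la|)$ with $\phi$ non-increasing and doubling, again with no moment condition. We also show that for general walks it fails in every range larger than $|\la|=O(k)$.

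Formula (\ref{intro}) reduces the problem to $\mathbb Z^n$, where some information on the step distribution is needed to go further. We evaluate the answer in two situations. The first is the Cram\'er zone, which for every walk is a neighbourhood of the speed $0$. There we obtain a saddle point formula with relative error $O(k^{-1})$, which contains (\ref{park}). The second is that of polynomial tails with finite variance. There the formula covers all $x$ and $y$, and the power of $k$ depends on a face of a permutohedron.

Moving endpoints were treated for nearest neighbour walks on trees by Lalley \cite{La}, and for a distinguished walk in type $\tilde A_n$ by Anker, Schapira and Trojan \cite{AST}. The closest earlier result is that of Trojan \cite{Tr}. It gives uniform asymptotics on all affine buildings for walks of finite range, along the walls and in a region approaching the boundary of the Cram\'er zone. Ratios of such kernels are studied in \cite{PT}. For finite range our formulae are a reformulation of his on compact sets of speeds, and we do not study the boundary of the support. Outside the Cram\'er zone the saddle point method is unavailable. The only results on buildings that we know in that region are the estimates of St\'os \cite{St} for stable semigroups on trees. Further credits are given where the ideas are used.

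Section~\ref{s1} collects the harmonic analysis, and Section~\ref{s2} treats the Cram\'er zone. The main theorem is proved in Section~\ref{s3}, by using positivity to identify all limits of ratios of transition probabilities. Section~\ref{s4} concerns polynomial tails. In Section~\ref{s5} we deduce a local form of the central limit theorem of \cite{P3}, together with its converse. The appendix contains the counterexample.

\section{Spherical Harmonic Analysis}\label{s1}

\subsection{Notation and background}
We follow the conventions of \cite[Section 1]{P3}. The root system $R$ of $\mathscr X$ lies in a Euclidean space $E$. It has simple roots $\al_j$, simple reflections $w_j$ ($1\le j\le n$) and Weyl group $W_0$. The coweight and coroot lattices are $P$ and $Q$, and $P^+$ is the set of dominant coweights. We write $\mu\preceq\la$ if $\la-\mu$ lies in $Q^+$, the $\mathbb N$-span of the positive coroots. The dominant conjugate of $\mu\in E$ is $\mu^+$, and $\mu^*=(-\mu)^+$. Let $R_2^+$ be the set of indivisible positive roots, and put
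\[
\ell=|R_2^+|,\qquad \sigma=\tfrac12\sum_{\al\in R_2^+}\al^\vee,\qquad \varpi(\xi)=\prod_{\al\in R_2^+}\ip\xi\al .
\]

We write $e^\mu$ for the function $z\mapsto e^{\ip\mu z}$ on $E\otimes\CC$, and $[F]_\mu$ for the coefficient of $e^\mu$ in a series $F$. Thus the point $u=1$ of \cite{P3} is our $z=0$. The span of the $e^\mu$ with $\mu\in Q$ is $\CC[Q]$. Let
\[
\bd=\prod_{\al\in R_2^+}(1-e^{-\al^\vee}),\qquad \bb=\prod_{\al\in R_2^+}\bb_\al,\qquad \bc=\bb/\bd .
\]
Here $\bb_\al=1-q_\al^{-1}e^{-\al^\vee}$ if $2\al\notin R$, and
\[
\bb_\al=\big(1-(q_0q_n)^{-1/2}e^{-\al^\vee/2}\big)\big(1+(q_0/q_n)^{1/2}e^{-\al^\vee/2}\big)
\]
if $2\al\in R$, the $q$'s being the parameters of the building. Both $\bb$ and $\bd$ lie in $\CC[Q]$, and $\bb>0$ at dominant points of $E$. The case $R=BC_n$ with $q_n<q_0$ is called \emph{exceptional}.

For $J\subseteq\{1,\dots,n\}$ let $E_J$ be the span of the $\al_j$ with $j\in J$, and let $W_J$ be the corresponding subgroup of $W_0$. Put $R_J^+=R_2^+\cap E_J$ and $\ell_J=|R_J^+|$. The products over $R_J^+$ are $\varpi_J$, $\bb_J$ and $\bd_J$. Note that $\bb/\bb_J$ and $\bd/\bd_J$ are $W_J$-invariant.

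Define $\rho\in E$ by $r^\mu=e^{\ip\mu\rho}$, with $r$ as in \cite{P3}. Then $\rho$ is strictly dominant, and $r^{\al_j^\vee}$ equals $q_j$ if $2\al_j\notin R$ and $q_0q_n$ otherwise. For $X\subseteq W_0$ put $X(q^{-1})=\sum_{w\in X}q_w^{-1}$, and let $W_{0\la}$ be the stabiliser of $\la$. We use the following facts from \cite{P1,P2}, all of which are recorded in \cite[Section 1, Lemma 2.4, Proposition 3.3]{P3}.
\begin{enumerate}
\item[(a)] The $A_\la$ span a commutative algebra with nonnegative structure constants. There is an algebra homomorphism $B\mapsto\widehat B$ with
\begin{equation}\label{mac}
\widehat A_\la=P_\la=\frac{r^{-\la}}{W_0(q^{-1})}\sum_{w\in W_0}w(\bc\,e^\la).
\end{equation}
\item[(b)] $P_\la$ is a finite sum of terms $e^\mu$, $\mu\preceq\la$, with nonnegative coefficients. If $\la\neq0$, the differences of its exponents generate $Q$.
\item[(c)] $P_\la(\rho)=1$, $\bc(\rho)=W_0(q^{-1})$, and $N_\la=|V_\la(x)|=r^{2\la}W_0(q^{-1})/W_{0\la}(q^{-1})$.
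\end{enumerate}

For $B=\sum b_\la A_\la$ with $\sum|b_\la|<\infty$, let $B(\la)=b_\la/N_\la$ be the value of its kernel at $(x,y)$ when $y\in V_\la(x)$. We put $p^{(k)}(\la)=A^k(\la)$. Considering the points $0$, $\la$ and $\la+\mu$ of an apartment gives, for $B,B'\ge0$ and $\la,\mu\in P^+$,
\begin{equation}\label{harn}
(BB')(\la+\mu)\ge B(\la)B'(\mu),\qquad (BA_{\mu^*})(\la)\ge B(\la+\mu)/N_\mu .
\end{equation}
The letters $c$ and $C$ denote positive constants which may change at each occurrence.

\subsection{The inversion formula}
We expand $1/\bc$ in the $e^{-\beta}$, $\beta\in Q^+$. The expansion converges absolutely at $\rho$, also in the exceptional case. The next lemma is a form of Macdonald's orthogonality relations \cite{Ma}.

\begin{lem}\label{inv}
We have $[P_\la]_\la=r^\la/N_\la$ and $r^\la B(\la)=[\widehat B/\bc]_\la$ for $\la\in P^+$. In particular, if $B\ge0$ then $r^\la B(\la)\le[\widehat B]_\la$.
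\end{lem}

\begin{proof}
The expansion of $w(\bc)$ in the $e^{-\beta}$ has constant term $q_w^{-1}$. With (\ref{mac}) and (c) this gives the first formula, and hence the last claim. By (b) and (c) it suffices to prove the second formula for $B=A_\mu$.

Put $F_\mu=\sum_ww(\bc e^\mu)$. Then $[F_\mu/\bc]_\la=0$ unless $\la\preceq\mu$, and $[F_\mu/\bc]_\mu=[F_\mu]_\mu$. It remains to show that the coefficient vanishes when $\la\prec\mu$. It is a polynomial in the numbers $q_\al^{-1}$, $(q_0q_n)^{-1/2}$ and $(q_0/q_n)^{1/2}$ appearing in $\bb$, so we may replace these by arbitrary numbers in $(0,1)$. The expansion of $1/\bc$ then converges on the compact torus, and integration over that torus gives
\[
|W_0|\,[F_\mu/\bc]_\la=\int F_\mu\overline{F_\la}\,|\bc|^{-2}.
\]
The integral is real, and therefore symmetric in $\la$ and $\mu$. So it vanishes unless $\la=\mu$.
\end{proof}

For $\mu\in P$ we define
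\[
f_k(\mu)=[\ka^k]_\mu,\qquad g_k(\mu)=[\ka^k/\bc]_\mu,\qquad
m_k(\mu)=[\bd\ka^k]_\mu=\sum_{w\in W_0}\det(w)f_k(\mu+\sigma-w\sigma).
\]
Thus $g_k(\la)=r^\la p^{(k)}(\la)\le f_k(\la)$ on $P^+$, and $\mu\mapsto m_k(\mu-\sigma)$ is anti-invariant under $W_0$.

\subsection{The ground state}
Let $\varpi_J(\xi-\partial)=\prod_{\al\in R_J^+}(\ip\xi\al-\partial_\al)$, so that $\varpi_J(\xi-\partial)e^{-\beta}=\varpi_J(\xi+\beta)e^{-\beta}$. If $W_J$ fixes $s$ and $G$ is $W_J$-invariant, then for $F$ and $G$ holomorphic near $s$,
\begin{equation}\label{harm}
\varpi_J(\xi-\partial)(GF)(s)=G(s)\,\varpi_J(\xi-\partial)F(s).
\end{equation}
Indeed, we may assume $\xi=0$ after replacing $F$ by $e^{-\xi}F$. Both sides then depend only on the anti-invariant part of $F$, which vanishes to order $\ell_J$ at $s$.

For dominant $s$ and $\la\in P^+$ put
\[
\Xi^J_\la(s)=\frac{\bb(s)\,\varpi_J(\la+\sigma-\partial)(1/\bb)(s)}{\varpi_J(\la+\sigma)},
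\qquad K_0=\frac{W_0(q^{-1})\varpi(\sigma)}{\bb(0)} .
\]
We omit $J$ when $J=\{1,\dots,n\}$.

\begin{lem}\label{xi}
\begin{enumerate}
\item[(i)] If $W_J$ fixes $s$, then $\Xi^J_\la(s)=\Xi^J_\la(0)$.
\item[(ii)] For bounded $s$, $|\Xi_\la(s)-\Xi_\la(0)|\le C\max_j\ip s{\al_j}/\ip{\la+\sigma}{\al_j}$.
\item[(iii)] $\Xi_\la(0)=K_0r^\la P_\la(0)/\varpi(\la+\sigma)$, and $\Xi_\la(0)\asymp1$.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{harm}) we may replace $\bb$ by $\bb_J$ in $\Xi^J_\la(s)$. Since $\bb_J(s+z)=\bb_J(z)$, (i) follows.

Put $\xi=\la+\sigma$. Expanding the product gives
\begin{equation}\label{exp}
\Xi^J_\la(s)=\sum_{S\subseteq R_J^+}\frac{F_S(s)}{\prod_{\al\in S}\ip\xi\al},
\end{equation}
with $F_\emptyset=1$ and smooth functions $F_S$ independent of $\la$ and $J$. Number the simple roots so that $\ip\xi{\al_j}$ is non-decreasing, and replace the coordinates $\ip s{\al_j}$ by $0$ one at a time in this order. At the $j$th step, (i) shows that the sum of the terms with $S\subseteq R^+_{\{1,\dots,j-1\}}$ is unchanged. Every other term has denominator at least $\ip\xi{\al_j}$. This proves (ii).

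Let $\check\bb(z)=\bb(-z)$. Weyl's dimension formula and (\ref{mac}) give
\[
W_0(q^{-1})\,r^\la P_\la(0)\,\varpi(\sigma)=\varpi(\xi-\partial)\check\bb(0).
\]
Applying (\ref{harm}) with $G=1/(\bb\check\bb)$ gives the formula in (iii). The upper bound is clear from (\ref{exp}). For the lower bound we argue as in \cite{AST}. By (\ref{exp}) there is $\mu\in P^+$ with $\Xi_{\la+\mu}(0)\ge\frac12$ for all $\la$. By (\ref{harn}) we have $P_\la(0)P_\mu(0)\ge cP_{\la+\mu}(0)$, and so $\Xi_\la(0)\ge c\,\Xi_{\la+\mu}(0)$.
\end{proof}

\subsection{The associated lattice walks}
Let $L\supseteq Q$ be the lattice generated by the differences of the exponents of $\ka$, and let $\vol(L)$ be its covolume. We call $\la$ \emph{admissible} at time $k$ if $\la\in k\mu+L$, where $a_\mu>0$. This is the congruence condition in (\ref{park}), and $p^{(k)}(\la)=0$ when it fails.

Let $D=\{s\in E:\ka(s)<\infty\}$. By convexity $\ka(0)\le\ka\le1$ on the permutohedron $\Pi=\operatorname{conv}(W_0\rho)$, so $\Pi\subseteq D$. For $s\in D$, let $S_k=X_1+\dots+X_k$ be the walk on $P$ whose steps under $\PP_s$ have law $\zeta_s(\mu)=f_1(\mu)e^{\ip\mu s}/\ka(s)$. Then
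\begin{equation}\label{tilt}
f_k(\mu)=\ka(s)^ke^{-\ip\mu s}\,\PP_s(S_k=\mu).
\end{equation}
When $\zeta_s$ has a covariance $\Sigma=\Sigma(s)$, we write
\[
\cN(\xi)=\vol(L)\det(2\pi k\Sigma)^{-1/2}\exp\big(-\ip{\Sigma^{-1}\xi}\xi/2k\big).
\]

Let $\cM$ be the interior of the convex hull of the exponents of $\ka$. Since $W_0$ acts irreducibly, $\cM=E$ \emph{whenever the walk has infinite range}. The function $\log\ka$ is lower semicontinuous, and strictly convex on $D$. Hence, for $\delta\in\cM$,
\[
I(\delta)=\max_{s\in D}\big(\ip\delta s-\log\ka(s)\big)
\]
is attained at a unique point $s(\delta)=\nabla I(\delta)$, which depends continuously on $\delta$. By uniqueness $s(\delta)$ is dominant when $\delta$ is. The \emph{Cram\'er zone} $\mathcal C$ is the image of the interior of $D$ under $\nabla\log\ka$. It is an open neighbourhood of $0$, and it equals $\cM$ when the range is finite.

Finally, if $\psi$ is $C^2$ on a convex set and is invariant under the reflection in $\al$, then
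\begin{equation}\label{mv}
\ip{\nabla\psi(t)}\al=\tfrac12\ip t{\al^\vee}\int_0^1\big\langle\psi''(t-\theta\ip t\al\al^\vee)\al,\al\big\rangle\,d\theta .
\end{equation}
For $s=s(\delta)$ we put
\[
\Theta(\delta)=\frac{\bd(s)}{\varpi(\delta)}=\prod_{\al\in R_2^+}\frac{1-e^{-\ip s{\al^\vee}}}{\ip\delta\al},
\]
where a factor with $\ip\delta\al=0$ is read as $2/\ip{\Sigma(s)\al}\al$. By (\ref{mv}), $\Theta$ is smooth and positive on $\mathcal C$.

\section{The Cram\'er Zone}\label{s2}

We begin with Laplace's method for anti-invariant amplitudes. The lemma is stated in a form that will be used again in Section~\ref{s4}. For related asymptotics of tensor power multiplicities see \cite{TZ}.

\begin{lem}\label{lap}
Let $L'$ be a $W_J$-invariant lattice in $E_J$ containing the $\al_j^\vee$, $j\in J$. Let $U\subset E_J$ be bounded, open, convex and $W_J$-invariant. Let $\Phi$ be a $W_J$-invariant series with nonnegative coefficients, which may depend on $k$. Assume that its exponents lie in a coset of $L'$ in $E_J$ on which $R_J^+$ takes integer values. Put $\psi=k^{-1}\log\Phi$, and suppose that for $t\in U$:
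\begin{enumerate}
\item[(1)] $|\Phi(t+i\theta)|\le\Phi(t)\exp(-ck\operatorname{dist}(\theta,2\pi L'^*)^2)$ for $\theta\in E_J$, where $L'^*$ is the dual lattice;
\item[(2)] for $|\theta|\le k^{-1/3}$, $\psi$ is holomorphic at $t+i\theta$ and its derivatives of orders $1,\dots,3\ell+4$ are bounded by $C$.
\end{enumerate}
Then, uniformly for $t$ in a compact subset of $U$ such that $\nu=k\nabla\psi(t)$ lies in the coset,
\begin{align*}
[\Phi]_\nu&=\vol(L')\det(2\pi k\psi''(t))^{-1/2}\,\Phi(t)e^{-\ip\nu t}\,(1+O(k^{-1})),\\
[\bd_J\Phi]_\nu&=[\Phi]_\nu\,k^{-\ell_J}\varpi_J(\nu+\sigma)\,\frac{\bd_J(t)}{\varpi_J(\nabla\psi(t))}\,(1+O(k^{-1})).
\end{align*}
\end{lem}

\begin{proof}
By (1) we have $\psi''\ge c$ on $U$. Let $\Delta$ be a fixed exponential sum with exponents in one coset of $L'$. Apply Fourier inversion to $\Delta\Phi$ on $t+iE_J$. By (1), the region at distance more than $k^{-2/5}$ from $2\pi L'^*$ is negligible to all orders. On the remaining region we use Taylor's formula and (2). Whenever $\nu=k\nabla\psi(t)$ lies in the coset supporting $\Delta\Phi$, this gives
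\begin{equation}\label{edge}
[\Delta\Phi]_\nu=\frac{\vol(L')\,\Phi(t)e^{-\ip\nu t}}{\det(2\pi k\psi''(t))^{1/2}}
\Big(\Delta(t)+\sum_{j=1}^{\ell}k^{-j}\Delta_j(t)+O(k^{-\ell-1})\Big).
\end{equation}
Here $\Delta_j$ is linear in the derivatives of $\Delta$, and polynomial in $(\psi'')^{-1}$ and the derivatives of $\psi$ of order at most $2j+2$. Its formula is a Gaussian moment, and so is invariant under orthogonal changes of coordinates. Taking $\Delta=1$ gives the first claim.

Now let $\sigma_J$ be the projection of $\sigma$ to $E_J$, and take the anti-invariant function $\Delta=e^{\sigma_J}\bd_J$. Then $[\bd_J\Phi]_\nu=[\Delta\Phi]_{\nu+\sigma_J}$, which vanishes if $\varpi_J(\nu+\sigma)=0$. So suppose that $|\varpi_J(\nu+\sigma)|\ge1$. Write $\nu+\sigma_J=k\nabla\psi(\tilde t)$, where $\tilde t=t+O(k^{-1})$, and use (\ref{edge}) at $\tilde t$.

Each $\Delta_j$ is anti-invariant and has $\ell$ bounded derivatives. Dividing successively by the linear factors of $\varpi_J$ gives $|\Delta_j|\le C|\varpi_J|\le C|\Delta|$ on $U$. By (\ref{mv}), the function $\Delta/(\varpi_J\circ\nabla\psi)$ is Lipschitz and bounded away from $0$. Also $\varpi_J(\nabla\psi(\tilde t))=k^{-\ell_J}\varpi_J(\nu+\sigma)$, so $|\Delta(\tilde t)|\ge ck^{-\ell}$. The bracket in (\ref{edge}) is therefore $\Delta(\tilde t)(1+O(k^{-1}))$. Finally, $\tilde t$ is a critical point of $\Phi e^{-\nu-\sigma_J}$, so replacing it by $t$ in this function costs a factor $1+O(k^{-1})$.
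\end{proof}

Condition (1) holds for a product in which at least $ck$ factors, after tilting by $t$ and normalising, give mass at least $c$ to each point of a fixed finite set whose differences generate $L'$. In particular the lemma applies to $\Phi=\ka^k$ and $L'=L$ on relatively compact subsets of the interior of $D$.

Next we need a binomial decomposition, of the kind used in classical ratio limit theorems (see \cite{Ke} and the account in \cite{Wo}). Fix $\mu\in Q\cap P^+$. By (\ref{park}) there are $m\ge1$ and $\ep>0$ with $A^m\ge\ep A_\mu$ and $A^m\ge\ep A_0$. Let $Y$ be $\ep A_\mu$ or $\ep A_0$, write $k=hm+i$ with $0\le i<m$, and put
\[
T_j=\binom hjY^j(A^m-Y)^{h-j}A^i\ge0,\qquad \theta=\widehat Y(s)/\ka(s)^m .
\]
Then $\sum_jT_j=A^k$, the numbers $\widehat T_j(s)/\ka(s)^k$ form the binomial distribution with parameters $h$ and $\theta$, and
\begin{equation}\label{bin}
YA^{k-m}-\theta A^k=\sum_{j=0}^h(j/h-\theta)\,T_j .
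\end{equation}

\begin{lem}\label{small}
Let $s$ lie in a bounded set on which $\ka$ is bounded. Let $B$ be a combination of the $A_\mu$, for $\mu$ in a fixed finite subset of $Q\cap P^+$, with bounded coefficients and with $\widehat B(s)=0$. Then for each $M\ge1$,
\[
r^\la|(B^MA^k)(\la)|\le C_Mk^{-M/2}\ka(s)^ke^{-\ip\la s}.
\]
\end{lem}

\begin{proof}
The norm $\|\sum b_\mu A_\mu\|=\sum|b_\mu|P_\mu(s)$ is submultiplicative. By Lemma~\ref{inv}, every $B'$ satisfies $r^\la|B'(\la)|\le\|B'\|e^{-\ip\la s}$. The norm of (\ref{bin}) is at most $h^{-1/2}\ka(s)^k$. Combining the two choices of $Y$ gives $\|(A_\mu-P_\mu(s))A^k\|\le Ck^{-1/2}\ka(s)^k$. As $\widehat B(s)=0$, the same bound holds for $\|BA^k\|$. Now split $A^k$ into $M$ nearly equal powers.
\end{proof}

\begin{thm}\label{cramer}
Let $A$ be any isotropic walk. Let $y\in V_\la(x)$, $\delta=\la/k$ and $s=s(\delta)$. Uniformly for admissible $\la$ with $\delta$ in a compact subset of $\mathcal C$,
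\[
p^{(k)}(x,y)=K_0\,\frac{\Theta(\delta)}{\bb(s)}\,P_\la(0)\,k^{-\ell}e^{-kI(\delta)}\,\cN(0)\,\big(1+O(k^{-1})\big).
\]
\end{thm}

\begin{proof}
Outside the exceptional case, $1/\bb=\sum_{\beta\in Q^+}n_\beta e^{-\beta}$ with $|n_\beta|\le Ce^{-c|\beta|}$, and $g_k(\la)=\sum n_\beta m_k(\la+\beta)$. By (\ref{tilt}), $|m_k(\la+\beta)|\le Ce^{-kI(\delta)}$, so the terms with $|\beta|>k^{1/3}$ are negligible. For the other terms, Lemma~\ref{lap} and $\nabla I=s$ give
\[
m_k(\la+\beta)=k^{-\ell}e^{-kI(\delta)}\cN(0)\,\Theta(\delta)\,\varpi(\la+\sigma+\beta)\,e^{-\ip\beta s}\Big(1+O\Big(\frac{1+|\beta|^2}k\Big)\Big).
\]
Since $|\varpi(\la+\sigma+\beta)|\le C(1+|\beta|)^\ell\varpi(\la+\sigma)$, summing over $\beta$ yields
\begin{equation}\label{sum}
g_k(\la)=k^{-\ell}e^{-kI(\delta)}\cN(0)\,\Theta(\delta)\,\varpi(\la+\sigma)\big(\Xi_\la(s)/\bb(s)+O(k^{-1})\big).
\end{equation}
By (\ref{mv}) we have $\ip s{\al_j}\le C\ip\la{\al_j}/k$, and the theorem follows from Lemma~\ref{xi}.

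In the exceptional case, let $\mathbf e$ be the product of the factors $1+(q_0/q_n)^{1/2}e^{-\al^\vee/2}$ of $\bb$. The function $F(z)=\mathbf e(z)\mathbf e(-z)$ lies in $\CC[Q]^{W_0}$ and is positive on $E$. Define $B$ by $\widehat B=1-F/F(s)$, and let $M=2\ell+n+2$. Then
\[
g_k(\la)=\big[(1-\widehat B^M)\,\bb^{-1}\,\bd\ka^k\big]_\la+r^\la(B^MA^k)(\la).
\]
Since $\mathbf e$ divides $1-\widehat B^M$, the series $(1-\widehat B^M)/\bb$ has exponentially decaying coefficients, and its exponents lie in a fixed translate of $-Q^+$. At $s$ it has the same derivatives as $1/\bb$ up to order $\ell$. So the first term is given by (\ref{sum}). By Lemma~\ref{small} the second term is absorbed in the error.
\end{proof}

\begin{rem}
By irreducibility, $\Sigma(0)$ is a scalar $\varsigma$. For fixed $\la$, Theorem~\ref{cramer} gives (\ref{park}) with error $O(k^{-1})$ and with
\[
K=\frac{K_0\vol(L)}{\bb(0)(2\pi\varsigma)^{n/2}}\prod_{\al\in R_2^+}\frac2{\varsigma|\al|^2}.
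\]
\end{rem}

\section{The Local Limit Theorem}\label{s3}

Outside the Cram\'er zone, $s(\delta)$ lies on the boundary of $D$ and the tilted walk may have the wrong mean. We first show that a crude lower bound for $p^{(k)}(\la)$ already forces (\ref{intro}). We then prove that bound.

A \emph{weight} is a non-increasing function $\phi:[0,\infty)\to(0,1]$ with $\phi(2t)\ge c\phi(t)$. The constant function $1$ is a weight. Consider a sequence of triples $(k,\la,s)$ with $k\to\infty$, where $\la\in P^+$ and the dominant point $s\in D$ depend on $k$. Put
\[
G_k(\nu)=g_k(\nu)\,e^{\ip\nu s}\ka(s)^{-k},
\]
so that $0\le G_k(\nu)\le\PP_s(S_k=\nu)\le1$ for $\nu\in P^+$. We call the sequence \emph{tame} if $s$ converges to a point $s_*$, $\ka(s)$ is bounded, and for some weight $\phi$,
\[
\zeta_s(\mu)\le C\phi(|\mu|)\quad(\mu\in P),\qquad G_k(\la)\ge e^{-o(k)}\phi(|\la|).
\]

If $S_k=\nu$, then some step has length at least $|\nu|/k$. Suppose that an event $\mathcal E$ is contained, for each $i\le k$, in an event $\mathcal E_i$ such that $X_i$ is independent of $\mathcal E_i$ and the other steps jointly. Conditioning on these gives
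\begin{equation}\label{long}
\PP_s(S_k=\nu,\ \mathcal E)\le\sum_i\PP_s(\mathcal E_i)\sup_{|\mu|\ge|\nu|/k}\zeta_s(\mu)\le k^C\phi(|\nu|)\max_i\PP_s(\mathcal E_i).
\end{equation}

\begin{lem}\label{gibbs}
Along a tame sequence:
\begin{enumerate}
\item[(i)] $[F\ka^k/\bc]_\la/g_k(\la)\to F(s_*)$ for $F\in\CC[Q]^{W_0}$;
\item[(ii)] $[F\ka^k]_\la/f_k(\la)\to F(s_*)$ for $F\in\CC[Q]$;
\item[(iii)] for fixed $\beta\in Q\cap P^+$ we have $g_k(\la+\beta)\asymp g_k(\la)$, and $(k,\la+\beta,s)$ is tame.
\end{enumerate}
\end{lem}

\begin{proof}
We use (\ref{bin}). Group the first $hm$ steps of the lattice walk into $h$ blocks of length $m$. Mark the blocks independently, a block with sum $\nu$ being marked with probability $[\widehat Y]_\nu/f_m(\nu)$. Under $\PP_s$ the number $Z$ of marked blocks is binomial with parameters $h$ and $\theta$, and
\[
r^\la T_j(\la)\le[\widehat T_j]_\la=\ka(s)^ke^{-\ip\la s}\,\PP_s(S_k=\la,\ Z=j).
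\]
Fix $\eta>0$. Deleting one block changes $Z$ by at most $1$. So (\ref{long}) and Hoeffding's inequality give
\[
\PP_s(S_k=\la,\ |Z/h-\theta|>\eta)\le k^C\phi(|\la|)e^{-ck}=o(G_k(\la)).
\]
Hence the terms of (\ref{bin}) with $|j/h-\theta|>\eta$ contribute $o(p^{(k)}(\la))$ at $\la$. As $\eta$ is arbitrary,
\begin{equation}\label{g1}
(A_\mu A^{k-m})(\la)=\big(P_\mu(s)\ka(s)^{-m}+o(1)\big)\,p^{(k)}(\la),
\end{equation}
and the same holds with $0$ in place of $\mu$.

Since $A^m\ge\ep A_0$, the sequence $(k+m,\la,s)$ is also tame. Applying both forms of (\ref{g1}) to it and dividing gives (i) for $F=P_\mu$. These functions span $\CC[Q]^{W_0}$. The proof of (ii) is the same, with $\ka$ in place of $A$ and with $Y=\ep e^\mu$, $\mu\in Q$.

The upper bound in (iii) follows from (\ref{harn}) and (i). The lower bound follows from $p^{(k)}(\la+\beta)\ge p^{(k-m)}(\la)p^{(m)}(\beta)$ and (\ref{g1}), with $m$ chosen for $\mu=\beta$. Tameness follows because $|\la+\beta|\ge|\la|$.
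\end{proof}

\begin{prop}\label{ratio}
Along a tame sequence we have $g_k(\la)\sim m_k(\la)\,\Xi_\la(0)/\bb(s)$. Moreover, for fixed $\beta\in Q$ with $\la+\beta\in P^+$,
\[
\frac{p^{(k)}(\la+\beta)}{p^{(k)}(\la)}=e^{-\ip\beta s}\,\frac{P_{\la+\beta}(0)}{P_\la(0)}+o(1).
\]
\end{prop}

\begin{proof}
We may pass to subsequences. So assume that $\ip\la{\al_j}$ is constant for $j$ in a set $J$, and tends to infinity for $j\notin J$.

\emph{Step 1: the limit function.} The ring $\CC[Q]$ is a finitely generated module over $\CC[Q]^{W_0}$. Choose generators of the form $e^{-\beta_i}$. After multiplying all of them by one monomial, we may assume that each $\beta_i$ is dominant. Put $\Lambda_k(F)=[F\ka^k/\bc]_\la/g_k(\la)$. For invariant $F$, Lemma~\ref{gibbs} gives
\[
\Lambda_k(Fe^{-\beta_i})=(F(s_*)+o(1))\,g_k(\la+\beta_i)/g_k(\la),
\]
and the last ratio is bounded. Along a subsequence, $\Lambda_k$ therefore converges to a functional $\Lambda$ on $\CC[Q]$ with
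\begin{equation}\label{eig}
\Lambda(FF')=F(s_*)\Lambda(F')\qquad(F\in\CC[Q]^{W_0},\ F'\in\CC[Q]).
\end{equation}
Thus $\Lambda$ kills an ideal whose zero set in the complex torus is $W_0s_*$, and so $\Lambda$ is a combination of derivatives at these points. This means that there are polynomials $h_t$ with
\[
h(\beta):=\Lambda(e^{-\beta})=\lim\frac{g_k(\la+\beta)}{g_k(\la)}=\sum_{t\in W_0s_*}h_t(\beta)e^{-\ip\beta t}\qquad(\beta\in Q).
\]
We have $h(0)=1$, and $h(\beta)\ge0$ whenever $\ip\beta{\al_j}\ge0$ for all $j\in J$. Put $H(\beta)=h(\beta)e^{\ip\beta{s_*}}$.

\emph{Step 2: only $t=s_*$ occurs.} Choose a strictly dominant $\gamma\in Q$ such that the numbers $x_t=e^{\ip\gamma{s_*-t}}$, for $t\in W_0s_*\setminus\{s_*\}$, are distinct and at least $3$.

First suppose that $J=\emptyset$. Then $h\ge0$ on $Q$. Taking $F=P_\mu$ with $0\neq\mu\in Q\cap P^+$ in (\ref{eig}), we see that $h$ is an eigenfunction of an irreducible random walk on $Q$. By the Choquet--Deny theorem \cite{De}, such a function is a mixture of real exponentials. So $\Lambda$ is integration against a probability measure on $E$. Since $\Lambda((F-F(s_*))^2)=0$ for real invariant $F$, this measure is carried by $W_0s_*$. Thus the $h_t$ are nonnegative constants, and
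\begin{equation}\label{cone}
H(2\gamma)-H(\gamma)\ge3\big(H(\gamma)-H(0)\big).
\end{equation}

We claim that along any tame sequence $(k,\nu,s)$ with $s\to s_*$ and $\min_j\ip\nu{\al_j}\to\infty$,
\begin{equation}\label{claim}
G_k(\nu+\gamma)<2G_k(\nu)\qquad\text{for all large }k.
\end{equation}
Suppose that this fails infinitely often. Since $G_k\le1$, the values $G_k(\nu+i\gamma)$ cannot double at every step. So for each such $k$ there is $\nu'=\nu+i\gamma$, with $i\ge0$, such that
\[
G_k(\nu')\ge G_k(\nu),\qquad G_k(\nu'+\gamma)\ge2G_k(\nu'),\qquad G_k(\nu'+2\gamma)<2G_k(\nu'+\gamma).
\]
The sequence $(k,\nu',s)$ is tame and has $J=\emptyset$. Its limit function satisfies $H(\gamma)\ge2H(0)=2$ and $H(2\gamma)\le2H(\gamma)$. But (\ref{cone}) gives $H(2\gamma)\ge\frac52H(\gamma)$. This contradiction proves (\ref{claim}).

Now return to the original sequence, with $J$ arbitrary. By Lemma~\ref{gibbs}(iii), $H>0$ on $Q\cap P^+$. We have $H(\beta+\gamma)\le2H(\beta)$ whenever $\min_j\ip\beta{\al_j}$ is large enough. Otherwise, taking $\nu=\la+\beta$ along a diagonal subsequence would contradict (\ref{claim}). For such $\beta$, therefore,
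\[
0\le H(\beta+i\gamma)=h_{s_*}(\beta+i\gamma)+\sum_{t\ne s_*}h_t(\beta+i\gamma)e^{\ip\beta{s_*-t}}x_t^{\,i}\le2^iH(\beta)\qquad(i\ge0).
\]
As the $x_t$ are distinct and at least $3$, this forces $h_t(\beta)=0$ for $t\ne s_*$. These $\beta$ are Zariski dense, so $H=h_{s_*}$ is a polynomial.

\emph{Step 3: the polynomial.} For $F\in\CC[Q]$ we now have
\[
\Lambda(Fe^{-\beta})=e^{-\ip\beta{s_*}}\,F(s_*-\partial)H(\beta).
\]
By interpolating at the points of $W_0s_*$ and averaging over $W_0$, choose an invariant $F$ with $F(s_*+z)=\ip zz+O(|z|^3)$. Then (\ref{eig}) gives $F(s_*-\partial)H=0$. So the leading homogeneous part $H^{\rm top}$ of $H$ is harmonic.

Put $\widetilde H=\bb(s_*-\partial)H$, which has leading part $\bb(s_*)H^{\rm top}\neq0$. Since $\bb/\bc=\bd$,
\[
\lim m_k(\la+\beta)/g_k(\la)=e^{-\ip\beta{s_*}}\widetilde H(\beta).
\]
Let $\xi=\la+\sigma$. For $j\in J$ the reflection $\beta\mapsto w_j(\xi+\beta)-\xi$ does not depend on $k$, and it changes the sign of the left side. It follows that $W_J$ fixes $s_*$, and that $\widetilde H(\beta)=\varpi_J(\xi+\beta)H_1(\beta)$ for a polynomial $H_1$ whose leading part $H_1^{\rm top}$ is $W_J$-invariant.

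On the cone where $\ip\beta{\al_j}\ge0$ for $j\in J$ we have $H^{\rm top}\ge0$. Hence $H_1^{\rm top}\ge0$ there, and by invariance everywhere. We now use an argument of Brelot and Choquet \cite{BC}. If $H_1$ had positive degree, the harmonic polynomial $\varpi_JH_1^{\rm top}$ would be orthogonal on the unit sphere to $\varpi_J$, which has lower degree. This would give $\int\varpi_J^2H_1^{\rm top}=0$, which is absurd. So $H_1$ is a constant.

Inverting the operator $\bb(s_*-\partial)$ on polynomials gives
\[
H(\beta)=H_1\,\varpi_J(\xi+\beta-\partial)(1/\bb)(s_*).
\]
For $\la+\beta\in P^+$ this equals $H_1\varpi_J(\xi+\beta)\,\Xi^J_{\la+\beta}(0)/\bb(s_*)$, by Lemma~\ref{xi}(i). Since $H(0)=1$, we obtain
\[
\lim m_k(\la)/g_k(\la)=H_1\varpi_J(\xi)=\bb(s_*)/\Xi^J_\la(0).
\]
By (\ref{exp}), $\Xi_{\la+\beta}(0)\to\Xi^J_{\la+\beta}(0)$. Both assertions now follow from Lemma~\ref{xi}(iii).
\end{proof}

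To reach endpoints at arbitrary distance we need the shape of $\zeta_s$. For dominant $s\in\Pi$ write
\[
\rho-s=\sum_jt_j\al_j\quad(t_j\ge0),\qquad \omega_s(\mu)=\ip{\mu^+}\rho-\ip\mu s=\max_{s'\in\Pi}\ip\mu{s'-s}.
\]
Since $\ip{\al_i}{\al_j^\vee}\le0$ for $i\neq j$, we have
\begin{equation}\label{tj}
\ip s{\al_j^\vee}+2t_j\ge\ip\rho{\al_j^\vee}>0 .
\end{equation}

\begin{lem}\label{shape}
\begin{enumerate}
\item[(i)] $\omega_s(\mu)\ge c\big(|\mu^+-\mu|+\sum_jt_j|\ip\mu{\al_j}|\big)$ for all $\mu\in E$.
\item[(ii)] Suppose that $a_\mu\asymp\phi(|\mu|)$ on $P^+$ for a weight $\phi$. Then $L=P$, $D=\Pi$, and $\zeta_s(\mu)\asymp\phi(|\mu|)e^{-\omega_s(\mu)}$ uniformly for dominant $s\in\Pi$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $\mu^+-\mu=\sum x_j\al_j^\vee$. Then
\[
\omega_s(\mu)=\sum_jt_j\ip{\mu^+}{\al_j}+\sum_jx_j\ip s{\al_j^\vee}.
\]
Pass from $\mu^+$ to $\mu$ along a reduced word. Each reflection subtracts a nonnegative multiple of a simple coroot, and at the first occurrence of $w_j$ this multiple is at least $\ip{\mu^+}{\al_j}$. So $x_j\ge\ip{\mu^+}{\al_j}$ for each $j$ that occurs. By (\ref{tj}), $\omega_s(\mu)\ge c\sum\ip{\mu^+}{\al_j}$, the sum being over these $j$. By the triangle inequality this sum is at least $c|\mu^+-\mu|$. The bound for $t_j|\ip\mu{\al_j}|$ follows from this and the displayed identity.

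(ii) Let $\mu\in P^+$. Lemma~\ref{inv} gives $r^\mu f_1(\mu)\ge ca_\mu$. By (\ref{mac}) we have $P_\nu(\rho/2)\le Cr^{-\nu/2}$, and so $r^\mu[P_\nu]_\mu\le Cr^{-(\nu-\mu)/2}$. Summing over dominant $\nu\succeq\mu$, all of which have $|\nu|\ge|\mu|$, gives $r^\mu f_1(\mu)\le C\phi(|\mu|)$. This proves the estimate for $\zeta_s$. If $s\notin\Pi$, then $\ip\mu s>\ip{\mu^+}\rho$ for some $\mu\in P$. Since $\phi$ decays at most polynomially, the multiples of $\mu$ show that $\ka(s)=\infty$.
\end{proof}

\begin{lem}\label{tame}
Let $k\to\infty$, let $\la\in P^+$ be admissible, and let $s=s(\la/k)$. In each of the following cases, $(k,\la,s)$ has a tame subsequence:
\begin{enumerate}
\item[(i)] $\la/k$ stays in a compact subset of $\cM$;
\item[(ii)] $a_\mu\asymp\phi(|\mu|)$ on $P^+$ for a weight $\phi$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ka_T=\sum_{|\mu|\le T}a_\mu P_\mu$, with Legendre transform $I_T$. For large $T$ the lattice $L$ is unchanged. Theorem~\ref{cramer}, applied to the normalised truncated walk, gives
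\begin{equation}\label{low}
g_k(\nu)\ge k^{-C}e^{-kI_T(\nu/k)}
\end{equation}
for large $k$ and admissible $\nu\in P^+$ with $\nu/k$ in a compact subset of the Cram\'er zone of $\ka_T$.

(i) Take the weight $1$ and assume that $\la/k\to\delta$. For large $T$, $\delta$ lies in the Cram\'er zone of $\ka_T$. The maximisers defining $I_T(\delta)$ stay bounded as $T\to\infty$, so monotone convergence gives $I_T(\delta)\downarrow I(\delta)$. Now (\ref{low}) gives $G_k(\la)\ge e^{-o(k)}$.

(ii) By Lemma~\ref{shape}, $s$ stays in $\Pi$ and $\zeta_s(\mu)\le C\phi(|\mu|)$. Given $\ep>0$, choose $T$ with $\ka_T\ge e^{-\ep}\ka$ on $\Pi$. This is possible because $P_\mu\le1$ there. Let $s'$ maximise $\ip\la{s'}-k\log\ka_T(s')$ over $\Pi$. Then $s'$ is dominant, and so is $\eta=\nabla\log\ka_T(s')$, by (\ref{mv}). Maximality says that $v=\la-k\eta$ has $\omega_{s'}(v)=0$. By Lemma~\ref{shape}(i), $v$ is dominant, and so $\ip v\rho=\ip v{s'}$.

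Define $\nu\in P^+$ by $\ip\nu{\al_j}=\lfloor k\ip\eta{\al_j}\rfloor$. Then $\la-\nu=v+O(1)$ is dominant and has length at most $|\la|$. By (\ref{harn}) and (\ref{low}),
\[
g_k(\la)\ge g_{k-1}(\nu)\,g_1(\la-\nu)\ge k^{-C}\ka_T(s')^ke^{-k\ip\eta{s'}}\,\phi(|\la|)e^{-\ip v\rho}
\ge k^{-C}e^{-\ep k}\phi(|\la|)\,e^{-kI(\la/k)}.
\]
As $\ep$ is arbitrary, $G_k(\la)\ge e^{-o(k)}\phi(|\la|)$.
\end{proof}

We can now state the main theorem.

\begin{thm}\label{main}
Let $A$ be any isotropic walk. Let $y\in V_\la(x)$ with $\la$ admissible, and put $s=s(\la/k)$. As $k\to\infty$,
\begin{align}
p^{(k)}(x,y)&=\frac{K_0\,P_\la(0)}{\bb(s)\,\varpi(\la+\sigma)}\,m_k(\la)\,(1+o(1)),\label{m1}\\
p^{(k)}(x,y)&=r^{-\la}f_k(\la)\Big(\frac1{\bc(s)}+o(1)\Big),\label{m2}
\end{align}
and, for each fixed $\beta\in Q$ with $\la+\beta\in P^+$,
\begin{equation}\label{m3}
\frac{p^{(k)}(\la+\beta)}{p^{(k)}(\la)}=e^{-\ip\beta s}\,\frac{P_{\la+\beta}(0)}{P_\la(0)}+o(1).
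\end{equation}
These formulae hold uniformly
\begin{enumerate}
\item[(i)] for $\la/k$ in any compact subset of $\cM$, and thus for $|\la|\le Ck$, with $C$ arbitrary, if the walk has infinite range;
\item[(ii)] for all $x$ and $y$, if $a_\mu\asymp\phi(|\mu|)$ on $P^+$ for a weight $\phi$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{tame} it suffices to argue along a tame sequence. Then (\ref{m1}) and (\ref{m3}) follow from Proposition~\ref{ratio} and Lemma~\ref{xi}(iii). By Lemma~\ref{gibbs}(ii), $m_k(\la)/f_k(\la)\to\bd(s_*)$. If $s_*$ lies on a wall, then $\bd(s_*)=0$ and (\ref{m2}) follows. Otherwise the set $J$ in the proof of Proposition~\ref{ratio} is empty, because $W_J$ fixes $s_*$. So $\Xi_\la(0)\to1$, and (\ref{m2}) follows again.
\end{proof}

\section{Walks with Polynomial Tails}\label{s4}

Throughout this section we assume that
\begin{equation}\label{pow}
a_\mu\asymp\phi(|\mu|),\qquad\phi(t)=(1+t)^{-n-\tau},\qquad\tau>2 .
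\end{equation}
Then $\ka$ is $C^2$ on $D=\Pi$. Given $\la\in P^+$, put $\delta=\la/k$ and $s=s(\delta)$, let $t_j$ be as in (\ref{tj}), and put
\[
v=\la-k\nabla\log\ka(s).
\]
Maximality of $s$ gives $\omega_s(v)=0$. By Lemma~\ref{shape}, $v$ is dominant and $t_j\ip v{\al_j}=0$ for each $j$. Define
\[
\cJ=k\sum_{|\mu|>\sqrt k+|v|/2}\zeta_s(\mu)\,\cN(v-\mu),\qquad
\cJ_0=\frac k{(\sqrt k+|v|)^{n+\tau}}\prod_{j=1}^n\frac1{1+t_j\sqrt k}.
\]
The term $\cJ$ accounts for paths with one large jump. The next lemma adapts the classical argument of A.~V.~Nagaev and S.~V.~Nagaev (see \cite{Na}, and \cite{Be} for multivariate bounds) to the family $\zeta_s$.

\begin{lem}\label{nag}
Uniformly in $\la\in P^+$, we have $\PP_s(S_k=\la)\sim\cN(v)+\cJ\asymp\cN(v)+\cJ_0$ as $k\to\infty$.
\end{lem}

\begin{proof}
Let $\bar X=X_1-\EE_sX_1$ and $\bar S_k=S_k-k\EE_sX_1$, so that $S_k=\la$ means $\bar S_k=v$. Gnedenko's local limit theorem says that $\PP_s(\bar S_k=\xi)=\cN(\xi)+o(k^{-n/2})$ uniformly for $\xi$ in the appropriate coset of $P$. Its usual proof is uniform over any family of laws which has uniformly integrable second moments and gives mass bounded below to $0$ and to a basis of $P$.

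If $|v|=O(\sqrt k)$, then $\cJ$ and $\cJ_0$ are $o(k^{-n/2})$, and we are done. So assume that $u=|v|$ satisfies $u/\sqrt k\to\infty$. Let $\mathcal B$ be the event that some step has length greater than $\ep u$, where $\ep$ is a small constant chosen below.

\emph{Paths in $\mathcal B$.} We first note that
\begin{equation}\label{loc}
\PP_s(\bar S_k=\xi)\le Ck^{-n/2}(1+|\xi|/\sqrt k)^{-n-1}.
\end{equation}
To see this, let $|\xi|/\sqrt k$ be large. Paths with a step longer than $\ep'|\xi|$ contribute at most $Ck|\xi|^{-n-\tau}$. On the other paths, one half of the steps has centred sum of length at least $|\xi|/2$. By Bennett's inequality this has probability at most $C(Ck/\ep'|\xi|^2)^{c/\ep'}$, and the other half supplies a factor $Ck^{-n/2}$. Taking $\ep'$ small gives (\ref{loc}).

For $|\mu|>\ep u$, Lemma~\ref{shape} and $t_j\ip v{\al_j}=0$ give
\[
\zeta_s(\mu)\le C\phi(u)\exp\Big(-c\sum_jt_j|\ip{\mu-v}{\al_j}|\Big).
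\]
For $M\ge1$, the sum of this exponential over $|\mu-v|\le M\sqrt k$ is at most $CM^nk^{n/2}\prod_j(1+t_j\sqrt k)^{-1}$. Now consider
\[
\PP_s(S_k=\la,\ \mathcal B)\le k\sum_{|\mu|>\ep u}\zeta_s(\mu)\,\PP_s(S_{k-1}=\la-\mu).
\]
By (\ref{loc}) and a dyadic decomposition, the terms with $|\mu-v|>M\sqrt k$ contribute $O(\cJ_0/M)$. The same is true of the corresponding terms of $\cJ$.

In the remaining terms, the last probability is $\cN(v-\mu)(1+o(1))$. Requiring the other $k-1$ steps to have length at most $\ep u$ changes it by $O(k\phi(u))=o(k^{-n/2})$, which gives a matching lower bound. Letting $M\to\infty$, we get $\PP_s(S_k=\la,\mathcal B)=\cJ+o(\cJ_0)$ and $\cJ\le C\cJ_0$. The $\mu$ with $0\le\ip{\mu-v}{\al_j}\le1+\min(\sqrt k,1/t_j)$ for all $j$ are dominant and have $\omega_s(\mu)\le C$. Summing over them gives $\cJ\ge c\cJ_0$.

\emph{Paths outside $\mathcal B$.} Fix $p$ with $2<p<\min(\tau,3)$. Since $e^z=1+z+z^2/2+O(|z|^pe^{|z|})$,
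\[
\chi(h):=\EE_s\big[e^{\ip h{\bar X}};\,|X_1|\le\ep u\big]=1+\tfrac12\ip{\Sigma h}h+O\big((\ep u)^{-p}+|h|^pe^{2\ep u|h|}\big).
\]
We also have $\PP_s(\bar S_k=v,\mathcal B^c)=\chi(h)^ke^{-\ip hv}\,\widetilde\PP(\bar S_k=v)$, where under $\widetilde\PP$ the steps are truncated and tilted by $h$.

Put $M_1=4n+2\tau+2$, and suppose first that $u>M_2\sqrt{k\log k}$. Take $h=M_1(\log u)v/u^2$. If $M_2$ is large and $2\ep M_1<p-2$, then $\chi(h)^k\le Cu^{M_1/2}$. Hence $\PP_s(\bar S_k=v,\mathcal B^c)\le Cu^{-M_1/2}=o(\cJ_0)$. For large $M_2$ we also have $\cN(v)=o(\cJ_0)$.

Suppose next that $u\le M_2\sqrt{k\log k}$, and take $h=\Sigma^{-1}v/k$. Then $e^{2\ep u|h|}\le k^{C\ep M_2^2}$. For small $\ep$ the error in $\chi(h)$ is therefore $o(k^{-1})$, and
\[
\chi(h)^ke^{-\ip hv}\sim\exp\big(-\ip{\Sigma^{-1}v}v/2k\big).
\]
Under $\widetilde\PP$, the mean of $\bar X$ is
\[
\Sigma h+O\big((\ep u)^{1-p}+|h|^{p-1}e^{2\ep u|h|}\big)=v/k+o(k^{-1/2}).
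\]
Moreover $\EE_s[|\bar X|^2|e^{\ip h{\bar X}}-1|;|X_1|\le\ep u]\le C|h|^{p-2}e^{2\ep u|h|}\to0$. So the covariance under $\widetilde\PP$ is $\Sigma+o(1)$, and the second moments are uniformly integrable. Gnedenko's theorem gives $\widetilde\PP(\bar S_k=v)\sim\cN(0)$. Thus $\PP_s(\bar S_k=v,\mathcal B^c)\sim\cN(v)$.
\end{proof}

It remains to control the cancellation in $m_k(\la)$ near the walls.

\begin{lem}\label{ballot}
Uniformly in $\la\in P^+$, we have $m_k(\la)\sim k^{-\ell}\varpi(\la+\sigma)\Theta(\delta)f_k(\la)$.
\end{lem}

\begin{proof}
We argue along a tame sequence. Let $J=\{j:\ip{s_*}{\al_j}=0\}$, and write $\mu'$ for the projection of $\mu$ to $E_J$. By (\ref{tj}), $t_j\ge c$ for $j\in J$ and large $k$. Hence $v'=0$, so that $\delta'=\EE_sX_1'\to0$. By Lemma~\ref{shape},
\begin{equation}\label{tr}
\zeta_s(\mu)\le C\phi(|\mu|)e^{-c|\mu'|}.
\end{equation}
Put $\Theta_J=\prod_{\al\in R_J^+}2/\ip{\Sigma(s_*)\al}\al$. We claim that, for each fixed $\beta\in Q$,
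\begin{equation}\label{dJ}
[\bd_J\ka^k]_{\la+\beta}=k^{-\ell_J}f_k(\la)\Big(\Theta_J\,e^{-\ip\beta{s_*}}\varpi_J(\la+\sigma+\beta)+o(\varpi_J(\la+\sigma))\Big).
\end{equation}

To prove this we condition on the $W_J$-orbits of the steps. Write $\ka^k=\sum_{\mathbf O}\Phi_{\mathbf O}$, where $\mathbf O=(O_1,\dots,O_k)$ runs over sequences of $W_J$-orbits in $P$ and
\[
\Phi_{\mathbf O}=\prod_{i=1}^k\sum_{\mu\in O_i}f_1(\mu)e^\mu .
\]
Consider the following $W_J$-invariant functions $F$ of $\mu$: the indicator of $W_J\sigma$, the function $|\mu'|^{3\ell+4}$, and the entries of $|W_J|^{-1}\sum_{w\in W_J}w\mu'\otimes w\mu'$. Call $\mathbf O$ \emph{good} if $|\mu'|\le\log^2k$ on every $O_i$ and $|k^{-1}\sum_iF(O_i)-\EE_sF(X_1)|\le k^{-1/4}$ for each of these $F$.

For fixed $\beta$ and every $M$, the probability under $\PP_s$ that $S_k=\la+\beta$ and that the orbits are not good is $O(k^{-M}\phi(|\la|))$. Indeed, argue as in (\ref{long}) with a longest step $X_i$. If $|X_i'|>\log^2k$, use (\ref{tr}). Otherwise the remaining steps violate the conditions with $k^{-1/4}/2$ in place of $k^{-1/4}$, and we use (\ref{tr}) and Hoeffding's inequality. On the other hand $|v|\le|\la|$, so Lemma~\ref{nag} gives $\PP_s(S_k=\la)\ge k^{-C}\phi(|\la|)$. Hence only good $\mathbf O$ matter in (\ref{dJ}).

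The exponents of $\Phi_{\mathbf O}$ lie in one coset of $L'=\sum_{j\in J}\mathbb Z\al_j^\vee$. Only those $\mathbf O$ for which this coset contains $\la+\beta$ contribute. For good $\mathbf O$ we apply Lemma~\ref{lap} to the restriction of $\Phi_{\mathbf O}$ to $E_J$, with $U$ the unit ball. Condition (1) holds because at least $ck$ of the orbits equal $W_J\sigma$, whose differences generate $L'$.

For (2), consider a factor whose exponents have length $R_i>0$. Its logarithm is holomorphic for $|\operatorname{Im}z|\le1/R_i$, with gradient $O(R_i)$ there. By Cauchy's estimates, its derivatives of order $j$ are $O(R_i^{\,j})$ on half this strip. Factors with $R_i=0$ are constant. So (2) follows from goodness.

Finally, $\nabla\psi(0)=0$, and $\psi''(0)$ tends to the restriction of $\Sigma(s_*)$ to $E_J$. Since $(\la+\beta)'/k\to0$, Lemma~\ref{lap} and (\ref{mv}) give, uniformly over good $\mathbf O$,
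\[
[\bd_J\Phi_{\mathbf O}]_{\la+\beta}=[\Phi_{\mathbf O}]_{\la+\beta}\,k^{-\ell_J}\varpi_J(\la+\sigma+\beta)\,(\Theta_J+o(1)).
\]
Summing over $\mathbf O$ and using Lemma~\ref{gibbs}(ii) proves (\ref{dJ}).

Now expand the $W_J$-invariant function $\bd/\bd_J$ into exponentials. By (\ref{dJ}) and (\ref{harm}),
\[
m_k(\la)\sim k^{-\ell_J}f_k(\la)\,\Theta_J\,\varpi_J(\la+\sigma)\,(\bd/\bd_J)(s_*).
\]
For $\al\in R_J^+$ we have $\ip\delta\al=\ip{\nabla\log\ka(s)}\al$. So by (\ref{mv}), the corresponding factors of $\Theta(\delta)$ have product tending to $\Theta_J$. For the other $\al$ we have $\ip\delta\al\ge\ip{\nabla\log\ka(s)}\al\ge c$, and so $\ip{\la+\sigma}\al\sim k\ip\delta\al$. The lemma follows.
\end{proof}

\begin{thm}\label{heavy}
Assume (\ref{pow}). As $k\to\infty$, uniformly for all $\la\in P^+$ and $y\in V_\la(x)$,
\[
p^{(k)}(x,y)\sim K_0\,\frac{\Theta(\delta)}{\bb(s)}\,P_\la(0)\,k^{-\ell}e^{-kI(\delta)}\,\big(\cN(v)+\cJ\big).
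\]
In particular, for all large $k$ and all $x$ and $y$,
\[
p^{(k)}(x,y)\asymp r^{-\la}e^{-kI(\delta)}\big(\cN(v)+\cJ_0\big)\prod_{\al\in R_2^+}\frac{1+\ip\la\al}{k+\ip\la\al}.
\]
\end{thm}

\begin{proof}
The first formula follows from Theorem~\ref{main}(ii), (\ref{tilt}), and Lemmas~\ref{nag} and~\ref{ballot}. For the second, use Lemma~\ref{xi}(iii) and the estimate $\Theta(\delta)\asymp\prod_\al(1+\ip\delta\al)^{-1}$, which is clear from the last paragraph of the preceding proof.
\end{proof}

\begin{rem}
Suppose that $\la/k$ equals a fixed strictly dominant vector $\delta$, and let $J=\{j:t_j>0\}$. This set records the face of $\Pi$ containing $s(\delta)$. If $v=0$, the power of $k$ multiplying $r^{-\la}e^{-kI(\delta)}$ is $k^{-n/2}$. If $v\neq0$, then $J$ is a proper subset and the power is
\[
k^{1-n-\tau-|J|/2}.
\]
Each of the $2^n$ sets $J$ occurs on an open set of speeds. Indeed, let $s$ be a strictly dominant point in the relative interior of a face, and let $v'$ range over the relative interior of the normal cone of that face. The map $(s,v')\mapsto\nabla\log\ka(s)+v'$ is continuous and injective, and so it is open by invariance of domain.
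\end{rem}

\section{The Central Limit Theorem}\label{s5}

Let $(Z_k)$ be the walk on the building, and define $\nu_k$ by $Z_k\in V_{\nu_k}(Z_0)$. Suppose that $\sum|\mu|a_\mu<\infty$. By \cite[Theorems 3.9 and 3.11]{P3}, $\nu_k/k$ converges almost surely to a strictly dominant vector $\gamma$, and $\gamma$ is the mean of $\zeta_\rho$.

\begin{thm}
If $\sum|\mu|a_\mu<\infty$, then
\[
\sum_{\la\in P}\big|\PP(\nu_k=\la)-\PP_\rho(S_k=\la)\big|\to0 .
\]
The vector $(\nu_k-k\gamma)/\sqrt k$ converges in distribution if and only if $\sum|\mu|^2a_\mu<\infty$. In that case, with $\cN$ formed from $\Sigma(\rho)$,
\[
\PP(\nu_k=\la)=\cN(\la-k\gamma)+o(k^{-n/2})
\]
uniformly over admissible $\la$.
\end{thm}

\begin{proof}
We have $\gamma\in\cM$, and $s(\gamma)=\rho$ by Jensen's inequality. Suppose that $\la$ is admissible and $\la/k\to\gamma$. Then (c) and (\ref{m2}) give
\[
\PP(\nu_k=\la)=N_\la p^{(k)}(\la)\sim W_0(q^{-1})\,r^\la f_k(\la)/\bc(\rho)=\PP_\rho(S_k=\la).
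\]
The first claim now follows from the law of large numbers for $S_k$.

Since $\zeta_\rho(\mu)\ge ca_\mu$ on $P^+$, and the exponents of $P_\mu$ have length at most $|\mu|$, the law $\zeta_\rho$ has a second moment exactly when $\sum|\mu|^2a_\mu<\infty$. So the second claim follows from the classical central limit theorem and its converse. The last follows from Gnedenko's theorem, the display above, and the bound $\PP(\nu_k=\la)\le W_0(q^{-1})\PP_\rho(S_k=\la)$, which holds for all $\la$.
\end{proof}

\appendix

\section{Optimality of the Linear Range}

\begin{prop}
Let $\omega_k\to\infty$. On the homogeneous tree of degree $q+1$ there is an isotropic walk of infinite range for which (\ref{m1}) does not hold uniformly over admissible $\la$ with $d(x,y)\le k\omega_k$.
\end{prop}

\begin{proof}
Identify $P^+$ with $\mathbb N$ by the graph distance. Since $\bb=1-q^{-1}e^{-\al^\vee}$, Lemma~\ref{inv} gives
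\[
m_k(l)=q^{l/2}\big(p^{(k)}(l)-p^{(k)}(l+2)\big).
\]
It suffices to make this negative at admissible points of the stated range, for arbitrarily large $k$.

Put $L_0=2$. Inductively choose increasing $k_i\ge2$ with $\omega_{k_i}\ge3L_{i-1}$, and set
\[
L_i=3k_iL_{i-1},\qquad l_i=L_i-(k_i-1)L_{i-1}-2 .
\]
Then $l_i$ is even and $k_iL_{i-1}<l_i\le k_i\omega_{k_i}$. Let the walk make a jump of length $L_i$ with probability $\ep_i>0$, where $\ep_0\ge\frac12$. All even distances are admissible.

In $k_i$ steps of length at most $L_{i-1}$ the walk cannot reach distance $l_i$. With one step of length $L_i$ and the others of length at most $L_{i-1}$, it ends at distance at least $l_i+2$, and this value is attained. Hence
\[
p^{(k_i)}(l_i)\le k_i^2\ep_i^2+k_i\sum_{j>i}\ep_j,\qquad p^{(k_i)}(l_i+2)\ge c_i\ep_i,
\]
where $c_i>0$ does not depend on the $\ep_j$ with $j\ge i$. If the $\ep_i$ decrease fast enough, then $m_{k_i}(l_i)<0$ for all $i\ge1$.
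\end{proof}

\end{document}
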